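\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),leftmargin=1cm}

\newcommand{\I}{\overline{\mathcal I}}
\newcommand{\Is}{\mathcal I^*}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\bp}{\mathbf p}
\newcommand{\EV}{\mathbf E}
\newcommand{\PR}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\BR}{\mathbb R}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\IPE}{\mathtt{IPE}}
\newcommand{\EKP}{\mathtt{EKP}}
\newcommand{\PD}{\mathtt{PD}}
\newcommand{\dust}{\operatorname{dust}}
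\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sampling-consistent interval partition diffusions]{Diffusions on a space of interval partitions:\\ The complete sampling-consistent family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all diffusions on interval partitions of $[0,1]$ under which the law of an $n$-sample evolves autonomously for every $n$. They are indexed by an explicit seven-dimensional polyhedral cone, and each is a Feller process that can start from partitions with dust. For every $\alpha\in[0,1)$ and $\theta>-\alpha$, those whose ranked masses form Petrov's Poisson--Dirichlet$(\alpha,\theta)$ diffusion fill a three-dimensional polytope. The model of Forman, Rizzolo, Shi and Winkel is one point of this polytope, and the two-sided model of Shi and Winkel is a line segment. Away from two faces of the cone, we strengthen the Feller property to a Lipschitz bound in total variation, show that dust disappears at once and never returns, and construct self-similar Feller versions.
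\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

In this paper, we construct a seven-parameter family of interval partition diffusions and prove that it is complete: it contains every such diffusion under which finite samples evolve autonomously. For each $\alpha\in[0,1)$ and $\theta>-\alpha$, the family includes Feller diffusions whose stationary law puts the masses of the Poisson--Dirichlet distribution $\PD(\alpha,\theta)$ into a random order.

Forman, Rizzolo, Shi and Winkel \cite{FRSW} constructed one such diffusion, $\mathtt{PDIPE}(\alpha,\theta)$, for each $\alpha\in(0,1)$ and $\theta\ge0$, after the cases $\theta\in\{0,\alpha\}$ had been treated in \cite{FPRW}. Their Theorems 1.5, 1.8 and 1.10 show that it and its self-similar version are Feller processes that can start from dust, and identify it with the limit of up-down chains found by Rivera-Lopez and Rizzolo \cite{RR}. Its stationary law is the regenerative ordering of Gnedin and Pitman \cite{GP}. Shi and Winkel \cite{SW1,SW2} reached $\theta>-\alpha$, for $\alpha\in(0,1)$, by letting mass immigrate at both ends. They obtained Hunt processes on partitions without dust and left the generator open. More recently, F\'eray and Rivera-Lopez \cite{FR} developed a general theory of Feller limits of up-down chains.

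These interval partition models are ordered versions of the $\EKP(\alpha,\theta)$ diffusion of Ethier and Kurtz \cite{EK81} and Petrov \cite{Pet}. We show that there are many more ordered versions, and we find all the sampling-consistent ones.

\subsection{Sampling consistency}

Let $\I$ be the set of collections $\beta$ of disjoint open subintervals of $[0,1]$, called \emph{blocks}. We write $|U|$ for the length, or \emph{mass}, of a block $U$, and $\dust(\beta)=1-\sum_{U\in\beta}|U|$. The Hausdorff distance $d_H$ between the sets $[0,1]\setminus\bigcup_{U\in\beta}U$ makes $\I$ a compact metric space. For $x$ in the simplex $\Delta_k=\{x\in[0,1]^k\colon\sum_jx_j=1\}$, let $\ip x\in\I$ have the non-zero entries of $x$ as its successive block masses. We call such partitions \emph{finite}.

Let $\cC_n$ be the set of compositions of $n$. Throw $n$ independent uniform points into $[0,1]$, group the points that lie in a common block, and leave the others as singletons. The group sizes, read from left to right, form the \emph{$n$-sample} from $\beta$. Denote its law on $\cC_n$ by $\Lambda_n(\beta,\cdot)$, and set
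\[
\cQ_n=\{\Lambda_n\varphi\colon\varphi\in\BR^{\cC_n}\},\qquad\cQ=\bigcup_{n\ge1}\cQ_n.
\]

\begin{definition}\label{def:sc}
Let $\mathcal S\subseteq\I$ be a Borel set that contains all finite partitions. A \emph{sampling-consistent diffusion} on $\mathcal S$ is a time-homogeneous Markov process on $\mathcal S$ with continuous paths, defined for every starting point, whose semigroup preserves the space of restrictions to $\mathcal S$ of functions in $\cQ_n$, for every $n$.
\end{definition}

In words, the law of the $n$-sample at time $t$ depends on the initial distribution only through the law of the $n$-sample at time $0$. We assume neither the Feller property nor stationarity, and nothing about the block masses.

\subsection{Unit-mass processes and their classification}

We view a composition $\sigma=(\sigma_1,\ldots,\sigma_k)$ as a row of $k$ tables, with $\sigma_j$ customers at table $j$. There are $k+1$ \emph{gaps}: gap $0$ is at the far left, and gap $g\ge1$ is immediately to the right of table $g$. For a vector $\bp=(c;\alpha_1,\theta_1,\rho_1;\alpha_2,\theta_2,\rho_2)\in\BR^7$, put $\alpha_{ij}=\alpha_1$ if $j<i$ and $\alpha_{ij}=\alpha_2$ if $j>i$, and
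\begin{equation}\label{eq:rates}
a^k_{ig}=\begin{cases}
\alpha_1+(\theta_1-\alpha_1)\one\{g=0\}+\rho_1\one\{g=i-1\},&0\le g<i,\\
\alpha_2+(\theta_2-\alpha_2)\one\{g=k\}+\rho_2\one\{g=i\},&i\le g\le k.
\end{cases}
\end{equation}

\begin{definition}\label{def:chain}
Let $L_n$ be the rate matrix on $\cC_n$ of the following moves. Each customer at table $i$ moves to table $j\ne i$ at rate $c\sigma_j-\alpha_{ij}$, and to a new table in gap $g$ at rate $a^k_{ig}$. Empty tables are deleted. We call $\bp$ \emph{admissible} if these rates are always non-negative, that is, if
\begin{equation}\label{eq:cone}
0\le\alpha_s\le c,\qquad\theta_s\ge0,\qquad\rho_s\ge-\min\{\alpha_s,\theta_s\},\qquad s=1,2.
\end{equation}
\end{definition}

Two mechanisms here are absent from the models above. The parameters $\rho_1,\rho_2$ raise or lower the rates of opening a table next to one's own. Also, the discount $\alpha_{ij}$ may depend on the direction of the move. The first two theorems say that both mechanisms lead to diffusions, and that there are no others.

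\begin{theorem}[Existence]\label{thm:exist}
For each admissible $\bp$ there is a unique Feller semigroup $(P_t)$ on $\I$ such that
\begin{equation}\label{eq:intertwine}
P_t\Lambda_n=\Lambda_ne^{tL_n},\qquad n\ge1,\ t\ge0.
\end{equation}
The associated process, which we call $\IPE(\bp)$, has continuous paths. Its generator $L$ has core $\cQ$ and is given by \eqref{eq:op}--\eqref{eq:coef} at finite partitions. If $Y^N$ is a chain with rate matrix $L_N$ and $\ip{Y^N_0/N}\to\beta$ in distribution, then $(\ip{Y^N_t/N},\,t\ge0)$ converges in distribution, in the Skorokhod topology, to $\IPE(\bp)$ started from $\beta$.
\end{theorem}

\begin{theorem}[Classification]\label{thm:class}
Every sampling-consistent diffusion on $\mathcal S$ coincides, for all starting points in $\mathcal S$, with $\IPE(\bp)$ for exactly one admissible $\bp$. In particular, it extends to a Feller diffusion on $\I$.
\end{theorem}

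\subsection{Starting from dust}

Multiplying $\bp$ by a constant changes time linearly, so we now take $c=1$. We write $\|\mu-\mu'\|_\TV=\sup_A|\mu(A)-\mu'(A)|$.

\begin{theorem}\label{thm:dust}
Let $\bp$ be admissible with $c=1$ and $\lambda:=1-\max\{\alpha_1,\alpha_2\}>0$, and let $X$ be an $\IPE(\bp)$.
\begin{enumerate}
\item \emph{Strong Feller property}: for all $t>0$ and $\beta,\beta'\in\I$,
\[
\|P_t(\beta,\cdot)-P_t(\beta',\cdot)\|_\TV\le 8(\lambda t)^{-2}\,d_H(\beta,\beta').
\]
\item \emph{Ergodicity}: there is a unique stationary law $\pi$, and $\|P_t(\beta,\cdot)-\pi\|_\TV\le4^{-\lfloor\lambda t/4\rfloor}$ for all $t$ and $\beta$.
\item \emph{Absence of dust}: from every initial state, almost surely $\dust(X_t)=0$ for all $t>0$.
\end{enumerate}
\end{theorem}

Some condition on $\alpha_1,\alpha_2$ is needed, since the state without blocks is absorbing when $\alpha_1=\alpha_2=c$.

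\subsection{Ranked masses and infinitesimal generators}

For $\alpha\in[0,1)$ and $\theta>-\alpha$, Petrov \cite{Pet} showed that
\begin{equation}\label{eq:petrov}
\sum_{i,j}x_i(\one\{i=j\}-x_j)\partial_i\partial_j-\sum_j(\alpha+\theta x_j)\partial_j,
\end{equation}
acting on polynomials in the power sums $\sum_jx_j^p$, $p\ge2$, is closable and generates a Feller diffusion on decreasing non-negative sequences with sum at most $1$. This is $\EKP(\alpha,\theta)$. Its unique stationary law is $\PD(\alpha,\theta)$.

For $\sigma\in\cC_n$ with $\ell$ parts, define $m_\sigma\in\cQ_n$ by $\Lambda_n(\cdot,\sigma)=\binom n{\sigma_1,\ldots,\sigma_\ell}m_\sigma$. Let $\sigma^{(j)}$ be $\sigma$ with one customer removed from table $j$. For $n\ge2$, put
\begin{equation}\label{eq:B}
\cB m_\sigma=\sum_{j\colon\sigma_j\ge2}\sigma_j(\sigma_j-1-\alpha)m_{\sigma^{(j)}}+\sum_{j\colon\sigma_j=1}\eta_jm_{\sigma^{(j)}},
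\end{equation}
where $\eta_1=\theta_1$, $\eta_\ell=\theta_2$, and $\eta_j=\alpha$ otherwise. In the \emph{$(\alpha,\theta_1,\theta_2)$-seating rule} of \cite{SW2}, an arriving customer gives weight $\sigma_j-\alpha$ to table $j$, weight $\alpha$ to each inner gap, and weights $\theta_1,\theta_2$ to the left and right outer gaps.

\begin{theorem}\label{thm:ranked}
Let $\alpha\in[0,1)$ and $\theta>-\alpha$, and let $\bp$ be admissible.
\begin{enumerate}
\item The ranked block masses of $\IPE(\bp)$ form an $\EKP(\alpha,\theta)$ diffusion, from every initial state, if and only if
\begin{equation}\label{eq:polytope}
c=1,\qquad\alpha_1=\alpha_2=\alpha,\qquad\theta_1+\rho_1+\theta_2+\rho_2=\theta+\alpha.
\end{equation}
These $\bp$ form a compact three-dimensional polytope. For each of them, the ranked masses under $\pi$ have law $\PD(\alpha,\theta)$.
\item If \eqref{eq:polytope} holds and $\rho_1=\rho_2=0$, then
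\begin{equation}\label{eq:Lm}
Lm_\sigma=-n(n-1+\theta)m_\sigma+\cB m_\sigma,\qquad\sigma\in\cC_n,\ n\ge2,
\end{equation}
and the $n$-sample under $\pi$ has the law obtained by seating $n$ customers by the $(\alpha,\theta_1,\theta_2)$-rule.
\end{enumerate}
\end{theorem}

Comparing \eqref{eq:Lm} with \cite[Theorem 1.10]{FRSW} shows that $\mathtt{PDIPE}(\alpha,\theta)$ is $\IPE(1;\alpha,\theta,0;\alpha,\alpha,0)$ run at twice the speed. For a new example, $\IPE(1;0,0,0;0,0,\theta)$ is the infinitely-many-alleles model in which each new allele is placed directly to the right of its parent.

\subsection{Self-similar processes}

Let $\Is$ be the space of rescaled partitions $m\beta$, for $m\ge0$ and $\beta\in\I$, with the Hausdorff distance between the sets of partition points. We call $\|m\beta\|=m$ the \emph{total mass}. All $0\beta$ are the same point.

Fix $\bp$ as in Theorem \ref{thm:dust} and any $\theta\in\BR$. Under $\PR_m$, let $Z$ be a squared Bessel process of dimension $2\theta$ started from $m$, absorbed at $0$ if $\theta\le0$. Set $A_y=\int_0^yZ_s^{-1}ds\in[0,\infty]$ and $P_\infty(\beta,\cdot)=\pi$, and define
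\begin{equation}\label{eq:skew}
T_yf(m\beta)=\EV_m\Big[\int P_{2A_y}(\beta,d\beta')\,f(Z_y\beta')\Big],\qquad y>0.
\end{equation}

\begin{theorem}\label{thm:ss}
\begin{enumerate}
\item The kernels $T_y$ are the semigroup of a path-continuous Feller process $Y$ on $\Is$. It is self-similar: $(aY_{y/a},\,y\ge0)$ has the same semigroup for all $a>0$. Until its mass vanishes, $Y$ is distributed as $(Z_yX_{2A_y})$, with $X$ an $\IPE(\bp)$ independent of $Z$.
\item Suppose that $\alpha_1=\alpha_2=\alpha\in(0,1)$, $\rho_1=\rho_2=0$ and $\theta=\theta_1+\theta_2-\alpha$. Then $Y$, started without dust, is the $\mathrm{SSIP}^{(\alpha)}(\theta_1,\theta_2)$-evolution of \cite{SW2}.
\end{enumerate}
\end{theorem}

So every Shi--Winkel evolution extends to a Feller process with dust. Normalizing its mass and changing time by the inverse of $A$ yields the diffusion with generator $2L$, for $L$ as in \eqref{eq:Lm}. The case $\theta_2=\alpha$ is the Feller process of \cite[Theorem 1.5]{FRSW}, because two Feller semigroups that agree on a dense set of initial states are equal. For the evolutions of Forman, Pal, Rizzolo and Winkel, the independence in (i) was proved by A\"id\'ekon, Shi and Wang \cite{ASW}.

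\begin{remark}
Several of our tools have precedents. The algebra $\cQ$ comes from \cite{Gn,RR}. Passing from consistent chains to a Feller process is the method of intertwiners \cite{BO,FR}; in particular, existence for the parameters of Theorem \ref{thm:ranked}(ii) can also be obtained from \cite{FR}. Definition \ref{def:sc} is an ordered analogue of the polynomial diffusions characterized in \cite{FL,CLS} on simplices and spaces of measures. Theorem \ref{thm:dust}(i) adapts the expansions over lines of descent in \cite{EG,GRSZ}. Under \eqref{eq:polytope}, Theorem \ref{thm:dust}(iii) also follows from Ethier's theorem \cite{Eth} on $\EKP(\alpha,\theta)$. Formula \eqref{eq:skew} is a skew product like that of Perkins \cite{Per}.

We do not classify processes with jumps, and we do not study the $\alpha$-diversity of \cite{FRSW} for the new processes.
\end{remark}

\subsection{Organization of the paper}

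Section \ref{sec:prelim} collects facts about $\cQ$. We prove Theorem \ref{thm:exist} in Section \ref{sec:constr}, Theorem \ref{thm:class} in Section \ref{sec:class}, and Theorem \ref{thm:dust} in Section \ref{sec:dust}. Section \ref{sec:ident} contains the proofs of Theorems \ref{thm:ranked} and \ref{thm:ss}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The algebra of sampling functions}

Let $\mathsf D_n$ be the stochastic matrix that removes a uniformly chosen customer from a composition of $n$. Then $\Lambda_n\mathsf D_n=\Lambda_{n-1}$, so $\cQ_{n-1}\subseteq\cQ_n$. Also,
\begin{equation}\label{eq:mono}
m_\sigma(\ip x)=\sum_{i_1<\cdots<i_\ell}x_{i_1}^{\sigma_1}\cdots x_{i_\ell}^{\sigma_\ell},\qquad x\in\Delta_k.
\end{equation}
Hence, for $f\in\cQ_n$, the function $x\mapsto f(\ip x)$ is the restriction to $\Delta_k$ of a homogeneous polynomial of degree $n$. Taking $k=n$ shows that the $m_\sigma$, $\sigma\in\cC_n$, are linearly independent.

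For a polynomial $h(u)=\sum_{p\ge1}h_pu^p$, we will use the function
\[
S_h(\beta):=\sum_{U\in\beta}h(|U|)+h'(0)\dust(\beta)=h_1+\sum_{p\ge2}h_pm_{(p)}(\beta),
\]
which belongs to $\cQ$.

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item $\|\Lambda_n(\beta,\cdot)-\Lambda_n(\beta',\cdot)\|_\TV\le4n(n-1)d_H(\beta,\beta')$.
\item $\cQ$ is a dense subalgebra of $C(\I)$. For each open neighbourhood $O$ of $\beta$ there are finitely many $f_i\in\cQ$ with $f_i(\beta)=0$ and $\sum_if_i^4\ge1$ outside $O$.
\item For $f\in\cQ_n$ and $N\ge n$, there is a unique $f_N\in\BR^{\cC_N}$ with $\Lambda_Nf_N=f$. Moreover, $\max_{\sigma\in\cC_N}|f_N(\sigma)-f(\ip{\sigma/N})|\to0$ as $N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use the same points for both samples, and let $\eps=d_H(\beta,\beta')$. Suppose two points lie in a block $U\in\beta$ but not in a common block of $\beta'$. Then one of them is within $\eps$ of an endpoint of $U$. For a given pair of points, this has probability at most $\sum_U4\eps|U|\le4\eps$. Exchange the roles of $\beta$ and $\beta'$, and sum over the $\binom n2$ pairs.

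(ii) Splitting an $(m+n)$-sample at random shows that $\cQ_m\cQ_n\subseteq\cQ_{m+n}$. If $\sigma^N$ is the $N$-sample from $\beta$, then $\ip{\sigma^N/N}\to\beta$ by the Glivenko--Cantelli theorem. So $\cQ$ separates points. Now use the Stone--Weierstrass theorem and compactness.

(iii) Uniqueness follows from linear independence. If $f=\Lambda_n\varphi$, then $f_N(\sigma)$ is the mean of $\varphi$ over $n$ customers drawn from $\sigma$ without replacement. The value $f(\ip{\sigma/N})$ is the same mean with replacement. They differ by at most $n^2\max|\varphi|/N$.
\end{proof}

\subsection{Differential operators at finite partitions}

Call $x\in\Delta_k$ \emph{generic} if its entries are positive and distinct. The partitions $\ip x$ with $x$ generic, $k\ge1$, are dense in $\I$.

For $f\in\cQ$, choose a polynomial $F$ with
\[
F(z)=f(\ip z),\qquad z=(d_0,x_1,d_1,\ldots,x_k,d_k)\in\Delta_{2k+1}.
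\]
Thus $d_g$ is the mass of a new block in gap $g$. Write $\partial_j=\partial/\partial x_j$ and $\partial^g=\partial/\partial d_g$, and evaluate all derivatives at $d_0=\cdots=d_k=0$. We consider expressions
\begin{equation}\label{eq:op}
\sum_{i,j=1}^kC_{ij}\,\partial_i\partial_jF+\sum_{j=1}^kb_j\,\partial_jF+\sum_{g=0}^ka_g\,\partial^gF,
\end{equation}
whose coefficients satisfy
\begin{equation}\label{eq:tangent}
C_{ij}=C_{ji},\qquad\sum_jC_{ij}=0,\qquad\sum_jb_j+\sum_ga_g=0.
\end{equation}
By \eqref{eq:tangent}, the value of \eqref{eq:op} does not depend on the choice of $F$.

Let $l_j=\sum_{i<j}x_i$ and $r_j=\sum_{i>j}x_i$. To $\bp\in\BR^7$ we associate $\kappa=\theta_1+\rho_1+\theta_2+\rho_2$ and the coefficients
\begin{equation}\label{eq:coef}
C_{ij}=cx_i(\one\{i=j\}-x_j),\qquad b_j=-\alpha_2l_j-\kappa x_j-\alpha_1r_j,\qquad a_g=\sum_ix_ia^k_{ig}.
\end{equation}
They satisfy \eqref{eq:tangent}, because \eqref{eq:rates} gives
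\begin{equation}\label{eq:balance}
\sum_ga^k_{ig}-\sum_{j\ne i}\alpha_{ij}=\kappa,\qquad1\le i\le k.
\end{equation}

\section{Construction of the Feller processes}\label{sec:constr}

\subsection{From the differential operator to the chains}

The next lemma does not require admissibility.

\begin{lemma}\label{lem:dual}
Let $\bp\in\BR^7$, let $f=\Lambda_n\varphi$, and let $x\in\Delta_k$ have positive entries. Then \eqref{eq:op}, with coefficients \eqref{eq:coef}, equals $\Lambda_nL_n\varphi(\ip x)$.
\end{lemma}

\begin{proof}
Index the coordinates of $z$ by the ordered set $E=\{0'<1<1'<\cdots<k<k'\}$, where $g'$ stands for gap $g$. For $\xi\in E^n$, let $\sigma(\xi)$ list the non-zero multiplicities of $\xi$ in this order. We may take $F(z)=\sum_\xi\varphi(\sigma(\xi))\prod_uz_{\xi_u}$. Let $\Phi_u(e)$ be the change in $\varphi(\sigma(\xi))$ when $\xi_u$ is replaced by $e\in E$.

By \eqref{eq:balance}, the first-order part of \eqref{eq:op} is
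\[
\sum_ix_i\Big[\sum_ga^k_{ig}(\partial^g-\partial_i)-\sum_{j\ne i}\alpha_{ij}(\partial_j-\partial_i)\Big]F.
\]
Differentiating the monomials in $F$, we find that \eqref{eq:op} equals
\[
\EV\sum_{u=1}^n\Big[c\sum_{v\ne u}\Phi_u(\xi_v)-\sum_{j\ne\xi_u}\alpha_{\xi_uj}\Phi_u(j)+\sum_ga^k_{\xi_ug}\Phi_u(g')\Big],
\]
where $\xi_1,\ldots,\xi_n$ are independent with law $x$ on $\{1,\ldots,k\}$. It remains to show that the sum over $u$ is $L_n\varphi(\sigma)$, where $\sigma=\sigma(\xi)$.

Fix $u$. The occupied elements of $E$ are the tables of $\sigma$. The move of $u$ to another table of $\sigma$ has total coefficient $c$ times the size of that table, minus $\alpha_1$ or $\alpha_2$ according to the direction. This agrees with Definition \ref{def:chain}.

Next consider a gap of $\sigma$ to the left of $\xi_u$. It consists of some number $m\ge0$ of unoccupied elements $j$, together with $m+1$ elements $g'$. On all of them $\Phi_u$ takes the same value. Their coefficients sum to $(m+1)\alpha_1-m\alpha_1=\alpha_1$, plus $\theta_1-\alpha_1$ if the gap is leftmost, plus $\rho_1$ if it is adjacent to $\xi_u$. This is the rate \eqref{eq:rates} for $\sigma$. Gaps to the right are symmetric.
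\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}

For $f=\Lambda_n\varphi$, set $Lf=\Lambda_nL_n\varphi$. By Lemma \ref{lem:dual} and the density of finite partitions, $Lf$ does not depend on $n$. As $L$ preserves the finite-dimensional spaces $\cQ_n$, we can define $P_t=e^{tL}$ on $\cQ$. Then \eqref{eq:intertwine} holds and $P_t1=1$.

If $f\in\cQ$ is non-negative, then $\min f_N\ge-o(1)$ by Lemma \ref{lem:Q}(iii). Since $\bp$ is admissible, $e^{tL_N}$ is a stochastic matrix. So $P_tf=\Lambda_Ne^{tL_N}f_N\ge-o(1)$, and hence $P_tf\ge0$. Thus $P_t$ is a positive contraction on $\cQ$, and it extends uniquely to a Feller semigroup on $C(\I)$. The space $\cQ$ is dense and invariant, so it is a core.

For $f\in\cQ$, the function
\[
\beta\mapsto L\big[(f-f(\beta))^4\big](\beta)=\big(Lf^4-4fLf^3+6f^2Lf^2-4f^3Lf\big)(\beta)
\]
is continuous. It vanishes at finite partitions because \eqref{eq:op} has order two, so it vanishes everywhere. Hence $P_t[(f-f(\beta))^4](\beta)=O(t^2)$. By Lemma \ref{lem:Q}(ii), for every open neighbourhood $O$ of $\beta$,
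\begin{equation}\label{eq:local}
P_t(\beta,\I\setminus O)=O(t^2)\qquad\text{as }t\downarrow0.
\end{equation}
A Feller process for which all these probabilities are $o(t)$ has continuous paths \cite[Proposition 4.2.9]{EK86}.

Finally, $e^{tL_N}f_N=(P_tf)_N$ for $f\in\cQ$ and large $N$, by \eqref{eq:intertwine}. By Lemma \ref{lem:Q}(iii) and density, the semigroups of the rescaled chains converge uniformly to $P_t$ on each $f\in C(\I)$. This implies convergence in the Skorokhod topology \cite[Theorem 4.2.11]{EK86}.\qed

\section{Classification of sampling-consistent diffusions}\label{sec:class}

Let $X$ be a sampling-consistent diffusion on $\mathcal S$, with semigroup $(P_t)$. Since $\mathcal S$ is dense, we may regard $P_t$ as an operator on $\cQ$. Path-continuity gives $P_tf\to f$ pointwise on $\mathcal S$ as $t\downarrow0$. As each $\cQ_n$ is finite-dimensional, $P_t=e^{tL}$ on $\cQ$ for a linear map $L$ with $L\cQ_n\subseteq\cQ_n$.

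For $f\in\cQ$, the process $f(X_t)-\int_0^tLf(X_s)ds$ is a continuous martingale. Its quadratic variation is $\int_0^t(Lf^2-2fLf)(X_s)ds$, which has a bounded integrand. By the Burkholder--Davis--Gundy inequality, if $X_0=\beta$ then
\begin{equation}\label{eq:moments}
\EV f(X_t)-f(\beta)=tLf(\beta)+O(t^2),\qquad\EV|f(X_t)-f(\beta)|^4=O(t^2).
\end{equation}
In particular \eqref{eq:local} holds. We first show that $L$ has the form \eqref{eq:op}. We then use the degree condition and the continuity of $Lf$ to compute the coefficients.

\subsection{The local form of the generator}

\begin{lemma}\label{lem:localform}
For each generic $x\in\Delta_k$ there are numbers $C_{ij}(x)$, $b_j(x)$ and $a_g(x)\ge0$, satisfying \eqref{eq:tangent}, such that $Lf(\ip x)$ equals \eqref{eq:op} for all $f\in\cQ$.
\end{lemma}

\begin{proof}
Start $X$ from $\beta=\ip x$. Let $O$ be the open $\eps$-ball about $\beta$, where $8\eps$ is smaller than all $x_j$ and all $|x_i-x_j|$, $i\ne j$. Each $\gamma\in O$ has exactly $k$ blocks longer than $2\eps$. Their successive masses $y_j$ satisfy $|y_j-x_j|\le2\eps$. Let $d_0,\ldots,d_k$ be the total masses, including dust, in the gaps that these blocks leave, and let $d=\sum_gd_g$.

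Take $h(u)=u\prod_j(u-x_j)^2$ and $S=S_h$. Then $S\ge0$ and $S(\beta)=0$. On $[0,2\eps]$, the function $h(u)$ is at least a positive multiple of $u$. On $[x_j-2\eps,x_j+2\eps]$ it is at least a positive multiple of $(u-x_j)^2$. So, for some constant $K$,
\begin{equation}\label{eq:dom}
d+|y-x|^2\le KS(\gamma),\qquad\gamma\in O.
\end{equation}
By \eqref{eq:moments} and H\"older's inequality,
\begin{equation}\label{eq:S}
\EV S(X_t)=O(t),\qquad\EV S(X_t)^{3/2}\le(\EV S(X_t))^{5/6}(\EV S(X_t)^4)^{1/6}=o(t).
\end{equation}

The samples from $\gamma$ and from $\ip{(d_0,y_1,\ldots,y_k,d_k)}$ agree unless at least two points fall in the gaps. Hence $f(\gamma)=F(d_0,y_1,\ldots,y_k,d_k)+O(d^2)$ for $f\in\cQ$. Taylor's formula and \eqref{eq:dom} give, on $O$,
\begin{align}
f(\gamma)-f(\beta)={}&\sum_j(y_j-x_j)\partial_jF+\sum_gd_g\partial^gF\notag\\
&+\frac12\sum_{i,j}(y_i-x_i)(y_j-x_j)\partial_i\partial_jF+O\big(S(\gamma)^{3/2}\big).\label{eq:taylor}
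\end{align}

Now take $\gamma=X_t$, and let $\EV'$ denote expectation on the event $\{X_t\in O\}$. By \eqref{eq:dom} and \eqref{eq:S}, both $\EV'd$ and $\EV'|y-x|^2$ are $O(t)$. Choose polynomials $h^j$ that vanish at $0$ and have derivative $\one\{i=j\}$ at $x_i$. Applying \eqref{eq:taylor} to $f=S_{h^j}$, and using \eqref{eq:moments} and \eqref{eq:local}, we get $\EV'(y_j-x_j)=O(t)$. So along some sequence $t\downarrow0$ the following limits exist:
\[
C_{ij}=\lim\frac{\EV'(y_i-x_i)(y_j-x_j)}{2t},\qquad b_j=\lim\frac{\EV'(y_j-x_j)}t,\qquad a_g=\lim\frac{\EV'd_g}t\ge0.
\]
They satisfy \eqref{eq:tangent}, because $\sum_j(y_j-x_j)=-d$ and $\EV'(d\,|y-x|)=o(t)$. Take expectations in \eqref{eq:taylor}, divide by $t$, and pass to the limit.
\end{proof}

\subsection{The coefficients are Laurent polynomials}

For $\sigma\in\{2,3,\ldots\}^k$, write $x^\sigma=\prod_jx_j^{\sigma_j}$. Let $\sigma[g]$ be $\sigma$ with a part $1$ inserted in gap $g$. By \eqref{eq:mono}, the polynomials on $\Delta_{2k+1}$ that represent $m_\sigma$ and $m_{\sigma[g]}$ are $x^\sigma$ and $d_gx^\sigma$, up to terms of degree at least two in $(d_0,\ldots,d_k)$. Lemma \ref{lem:localform} therefore gives
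\begin{equation}\label{eq:extract}
\frac{Lm_\sigma(\ip x)}{x^\sigma}=\sum_{i,j}\frac{C_{ij}(x)}{x_ix_j}\sigma_i\sigma_j+\sum_j\Big(\frac{b_j(x)}{x_j}-\frac{C_{jj}(x)}{x_j^2}\Big)\sigma_j,
\qquad\frac{Lm_{\sigma[g]}(\ip x)}{x^\sigma}=a_g(x).
\end{equation}
The coefficients of a quadratic polynomial in $\sigma$ are fixed linear combinations of its values on any grid $\{M,M+1,M+2\}^k$. In particular, $L$ determines $C$, $b$ and $a$.

Since $L$ preserves each $\cQ_n$, the two left-hand sides in \eqref{eq:extract} are homogeneous Laurent polynomials in $x$, of degrees $0$ and $1$. Hence, for each $k$, the functions $C_{ij}$ agree at generic points with homogeneous Laurent polynomials of degree $2$. Likewise, $b_j$ and $a_g$ agree with homogeneous Laurent polynomials of degree $1$.

To rule out negative powers, we let one block shrink to zero. Fix a generic $y\in\Delta_k$ and $i\in\{1,\ldots,k+1\}$. Let $x=x(\eps)\in\Delta_{k+1}$ be $(1-\eps)y$ with an entry $\eps$ inserted at position $i$. It is generic for small $\eps$. For $j\ne i$, let $\hat\jmath=j-\one\{j>i\}$ be the corresponding index of $y$.

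\begin{lemma}\label{lem:consistent}
As $\eps\downarrow0$,
\begin{enumerate}
\item $C_{j_1j_2}(x)\to C_{\hat\jmath_1\hat\jmath_2}(y)$ for $j_1,j_2\ne i$, and $b_j(x)\to b_{\hat\jmath}(y)$ for $j\ne i$;
\item $C_{ij}(x)\to0$ for all $j$;
\item $a_g(x)\to a_g(y)$ for $g<i-1$, and $a_g(x)\to a_{g-1}(y)$ for $g>i$;
\item $a_{i-1}(x)+b_i(x)+a_i(x)\to a_{i-1}(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $M\ge3$ so large that all coefficients at $x$ are $O(\eps^{3-M})$. Let $\sigma\in\{M,M+1,M+2\}^k$ and $H=\prod_{j\ne i}x_j^{\sigma_{\hat\jmath}}$. On $\Delta_{2k+3}$, the function $m_\sigma$ is represented by $H$ plus monomials divisible by $x_i^M$ or by some $d_g^M$. These monomials contribute $O(\eps)$ to \eqref{eq:op}. Thus $Lm_\sigma(\ip x)/H$ is, up to $o(1)$, the quadratic polynomial in \eqref{eq:extract} formed with the indices other than $i$. Since $Lm_\sigma$ is continuous and $\ip x\to\ip y$, the values of this polynomial on the grid converge to those at $y$. Hence so do its coefficients, which proves (i). The zero row sums at $x$ and at $y$ then give (ii).

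Up to monomials of the same negligible kind, $m_{\sigma[g]}$ is represented by $H$ times the sum of the coordinates that lie in gap $g$ of $y$. For $g\ne i-1$ this sum is a single gap coordinate, and continuity of $Lm_{\sigma[g]}$ gives (iii). For $g=i-1$ the sum is $d_{i-1}+x_i+d_i$. By (i) and (ii), we then have
\[
Lm_{\sigma[i-1]}(\ip x)=\big(a_{i-1}(x)+b_i(x)+a_i(x)\big)H+o(1),
\]
which gives (iv).
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}

We use the following observation. Let $R$ be a homogeneous Laurent polynomial such that $\eps R(x(\eps))\to0$ for all generic $y$. Then $R$ has no negative power of $x_i$. Indeed, the coefficient of the lowest such power would have to vanish at all generic $y$.

\emph{Step 1: the covariance.} By Lemma \ref{lem:consistent}(i)--(ii), $C_{j_1j_2}$ has no negative power of any variable, so it is a quadratic form. It vanishes on $\{x_{j_1}=0\}$ and on $\{x_{j_2}=0\}$. For $j_1\ne j_2$, it is therefore a constant multiple of $x_{j_1}x_{j_2}$. Deleting the other blocks one at a time, using (i), shows that this constant is the one for $k=2$. Call it $-c$. By the zero row sums, $C$ is as in \eqref{eq:coef}.

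\emph{Step 2: the drifts are linear.} By Lemma \ref{lem:consistent}(i), $b_j$ has no negative power of $x_i$ for $i\ne j$. To treat $b_i$, take $\sigma=(2,\ldots,2)$ with $k+1$ parts. On $\Delta_{2k+1}$, every monomial of $m_\sigma$ contains the square of some $d_g$. So $Lm_\sigma(\ip y)=0$, and hence $Lm_\sigma(\ip x)\to0$. On the other hand, \eqref{eq:extract} and Step 1 give
\[
Lm_\sigma(\ip x)=2\eps\,b_i(x)\prod_{j\ne i}x_j^2+O(\eps).
\]
Thus $\eps b_i(x)\to0$, and all the $b_j$ are linear forms.

Now $b_i(x)$ is bounded and $a_{i-1},a_i\ge0$. Hence Lemma \ref{lem:consistent}(iii)--(iv) shows that every $a_g(x)$ stays bounded as $\eps\downarrow0$. So the $a_g$ are linear forms too.

\emph{Step 3: six constants.} Let $G_j=\sum_{g<j}a_g+\sum_{i<j}b_i$, the drift of the left endpoint of block $j$. By Lemma \ref{lem:consistent}, setting $x_i=0$ for some $i\ne j$ turns $b_j$ and $G_j$ into the corresponding forms for one block fewer. By deleting all blocks but $i$ and $j$, or all but $j$, we see that the coefficient of $x_i$ in $b_j$ or $G_j$ depends only on whether $i<j$, $i=j$ or $i>j$. These six constants can be written uniquely in the form
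\begin{equation}\label{eq:six}
b_j=-\alpha_2l_j-\kappa x_j-\alpha_1r_j,\qquad G_j=(\alpha_2-\theta_2)l_j+(\theta_1+\rho_1)x_j+\theta_1r_j,
\end{equation}
with $\kappa=\theta_1+\rho_1+\theta_2+\rho_2$. This defines $\bp\in\BR^7$.

The coefficients \eqref{eq:coef} for this $\bp$ also satisfy \eqref{eq:six}. Indeed, for these coefficients the factor multiplying $x_i$ in $G_j$ is $\sum_{g<j}a^k_{ig}-(j-1)\alpha_1$ when $i\ge j$. This is $\theta_1$ for $i>j$ and $\theta_1+\rho_1$ for $i=j$. When $i<j$, \eqref{eq:tangent} shows that the factor is $(k-j+1)\alpha_2-\sum_{g\ge j}a^k_{ig}=\alpha_2-\theta_2$.

The $b_j$ and $G_j$ determine the $a_g$, through
\[
a_0=G_1,\qquad a_g=G_{g+1}-G_g-b_g\quad(0<g<k),\qquad a_k=-G_k-b_k.
\]
So all the coefficients of $L$ are given by \eqref{eq:coef}. By Lemma \ref{lem:dual} and density, $L\Lambda_n=\Lambda_nL_n$ on $\I$ for all $n$.

\emph{Step 4: admissibility.} The linear forms $a_g$ are non-negative on the simplex, so $a^k_{ig}\ge0$. For $k=3$, the four cases $(i,g)=(3,1),(3,0),(3,2),(1,0)$ give
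\[
\alpha_1\ge0,\qquad\theta_1\ge0,\qquad\alpha_1+\rho_1\ge0,\qquad\theta_1+\rho_1\ge0.
\]
Next let $\sigma=(2,1,\ldots,1)\in\cC_n$ and $f=\Lambda_n(\cdot,\sigma)$. Then $e^{tL}f\ge0$ on $\mathcal S$, and hence on $\I$. At the state $\beta_0$ without blocks, the sample is $(1,\ldots,1)$ and $f(\beta_0)=0$. Therefore
\[
0\le Lf(\beta_0)=L_n((1,\ldots,1),\sigma)=(n-1)(c-\alpha_1)+(c-\alpha_2).
\]
Letting $n\to\infty$ gives $\alpha_1\le c$. The conditions for $s=2$ follow by symmetry, so $\bp$ is admissible.

The semigroups of $X$ and $\IPE(\bp)$ now agree on the dense space $\cQ$, so the transition kernels agree. Finally, $\bp$ is unique because it is determined by $C$, $b$ and $a$.\qed

\section{Entry from dust and ergodicity}\label{sec:dust}

Throughout this section $c=1$ and $\alpha_*=\max\{\alpha_1,\alpha_2\}=1-\lambda<1$.

\subsection{The strong Feller property}

\begin{proof}[Proof of Theorem \ref{thm:dust}(i)--(ii)]
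Let $\mathsf M_{n-1}$ be the stochastic matrix from $\cC_{n-1}$ to $\cC_n$ that seats a new customer at the table of a uniformly chosen one. Let $\lambda_n=\lambda n(n-1)$. Under the rate matrix $\lambda_n(\mathsf D_n\mathsf M_{n-1}-I)$, each customer moves to each other table $j$ at rate $\lambda\sigma_j\le\sigma_j-\alpha_*$. So for $n\ge2$,
\[
L_n=\lambda_n(\mathsf D_n\mathsf M_{n-1}-I)+R_n,
\]
where $R_n$ is the rate matrix of a Markov chain. Apply Duhamel's formula, multiply on the left by $\Lambda_n$, and use \eqref{eq:intertwine} and $\Lambda_n\mathsf D_n=\Lambda_{n-1}$. This gives
\[
P_t\Lambda_n=e^{-\lambda_nt}\Lambda_ne^{tR_n}+\int_0^t\lambda_ne^{-\lambda_ns}\,P_{t-s}\Lambda_{n-1}\mathsf M_{n-1}e^{sR_n}\,ds.
\]
Let $J$ be the pure death chain that starts from $N$ and leaves state $n$ at rate $\lambda_n$. By induction on $N$, there are stochastic matrices $V_{n,N}(t)$ from $\cC_n$ to $\cC_N$ such that
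\begin{equation}\label{eq:mixture}
P_t\Lambda_N=\sum_{n=1}^N\PR(J_t=n)\,\Lambda_nV_{n,N}(t).
\end{equation}

Let $u(t)=\EV[J_t(J_t-1)]$. Since $n-1\ge\sqrt{n(n-1)/2}$, Jensen's inequality gives
\[
u'(t)=-2\lambda\EV[J_t(J_t-1)^2]\le-\sqrt2\,\lambda\,u(t)^{3/2}.
\]
Hence $u(t)\le2(\lambda t)^{-2}$, whatever the value of $N$. For $f\in\cQ$, apply \eqref{eq:mixture} to $f_N$ and use Lemma \ref{lem:Q}(i):
\[
|P_tf(\beta)-P_tf(\beta')|\le(\max f_N-\min f_N)\cdot4u(t)\,d_H(\beta,\beta').
\]
Letting $N\to\infty$ and using Lemma \ref{lem:Q}(ii)--(iii) proves (i).

Since $d_H\le1/2$, part (i) shows that $P_{4/\lambda}$ contracts total variation distances by a factor $1/4$. This proves (ii).
\end{proof}

\subsection{Absence of dust}

Let $g_n(u)=1-(1-u)^n$ and $h_n=S_{g_n}$. This is the expected number of parts of the $n$-sample, and $n\dust\le h_n\le n$.

At a finite partition, $s_n:=h_n-h_{n-1}=\sum_jx_j(1-x_j)^{n-1}$ lies in $[0,1]$. We represent $h_n$ by the polynomial $F(z)=\sum_eg_n(z_e)$. Using $\sum_ga_g=-\sum_jb_j$ and $g_n'(0)-g_n'=ng_{n-1}$, we obtain
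\[
Lh_n=-n(n-1)s_n+n\sum_j(-b_j)g_{n-1}(x_j).
\]
Since $0\le-b_j\le\alpha_*+\kappa x_j$, it follows that
\begin{equation}\label{eq:Lh}
-n^2\le Lh_n\le-n(n-1)s_n+n(\alpha_*h_n+\kappa).
\end{equation}
By continuity, \eqref{eq:Lh} holds on all of $\I$. At finite partitions we also have
\begin{equation}\label{eq:Gh}
\sum_{i,j}C_{ij}\,\partial_iF\,\partial_jF\le\sum_jx_jg_n'(x_j)^2\le n^2s_n.
\end{equation}

\begin{lemma}\label{lem:moment}
Let $\nu\in(\alpha_*,1)$ and let $q\ge2$ be an integer. Then $P_th_n^q\le K'n^{q\nu}(1+t^{-q})$ on $\I$ for all $n\ge1$ and $t>0$, where $K'$ depends only on $\bp$, $\nu$ and $q$.
\end{lemma}

\begin{proof}
Choose $\eta\in(\alpha_*/\nu,1)$. Then choose $K\ge1$ so large that $2(q-1)/K\le1-\eta$ and $\alpha_*+\kappa/K\le\eta\nu$. Put $H_n=h_n+K$. For $n\ge2$, the chain rule with \eqref{eq:Lh} and \eqref{eq:Gh} gives, at finite partitions,
\begin{align*}
LH_n^q&\le qH_n^{q-1}\big[-n(n-1)s_n+(q-1)n^2s_n/K+n(\alpha_*+\kappa/K)H_n\big]\\
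&\le\eta n\big[-(n-1)qH_n^{q-1}s_n+q\nu H_n^q\big]\\
&\le\eta n\big[(n-1)H_{n-1}^q-(n-1-q\nu)H_n^q\big].
\end{align*}
The last step uses $qH_n^{q-1}s_n\ge H_n^q-H_{n-1}^q$. By continuity, the resulting inequality holds on $\I$.

Let $n_0=q+1$. Define $w_{n_0}=1$ and $w_n=w_{n-1}(n-1)/(n-1-q\nu)$ for $n>n_0$, so that $1\le w_n=O(n^{q\nu})$. Fix $\beta$ and set $v_n(t)=P_tH_n^q(\beta)/w_n$. Then for $n>n_0$,
\[
v_n'\le\mu_n(v_{n-1}-v_n),\qquad\text{where }\mu_n=\eta n(n-1-q\nu)\ge\eta(1-\nu)n(n-1).
\]
We compare $v_n$ with
\[
\bar v_n(t)=(n_0+K)^q\big(1+(at+1/n)^{-q}\big),\qquad a=2^{-q-1}\eta(1-\nu).
\]
By the mean value theorem,
\[
\bar v_n-\bar v_{n-1}\ge\frac{(n_0+K)^q\,q\,2^{-q-1}}{n(n-1)}\,(at+1/n)^{-q-1},
\]
and so $\bar v_n'\ge\mu_n(\bar v_{n-1}-\bar v_n)$. Moreover $v_n(0)\le(n+K)^q\le\bar v_n(0)$, and $v_{n_0}\le\bar v_{n_0}$ at all times. If $v_{n-1}\le\bar v_{n-1}$, then $(v_n-\bar v_n)'\le-\mu_n(v_n-\bar v_n)$, whence $v_n\le\bar v_n$. By induction this holds for all $n\ge n_0$. For $n<n_0$ the lemma is trivial.
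\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dust}(iii)]
Fix $\nu\in(\alpha_*,1)$, an integer $q>1/(1-\nu)$, times $0<t_0<t_1$, and $\eps\in(0,1)$. Let $\tau_n=\inf\{t\ge t_0\colon h_n(X_t)\ge\eps n\}$.

By \eqref{eq:Lh}, $P_sh_n\ge h_n-n^2s$. So $P_sh_n(X_{\tau_n})\ge\eps n/2$ for $s\le\eps/(2n)$, when $\tau_n$ is finite. The strong Markov property, Jensen's inequality and Lemma \ref{lem:moment} yield
\[
\PR(\tau_n\le t_1)\,\frac\eps{2n}\Big(\frac{\eps n}2\Big)^q\le\int_{t_0}^{t_1+1}\EV\,h_n(X_t)^q\,dt=O(n^{q\nu}).
\]
Hence $\PR(\tau_n\le t_1)=O(n^{1-q(1-\nu)})\to0$. But if $\dust(X_t)\ge\eps$ for some $t\in[t_0,t_1]$, then $\tau_n\le t_1$ for every $n$. So almost surely there is no such $t$. Let $\eps,t_0\downarrow0$ and $t_1\uparrow\infty$.
\end{proof}

\section{Identification with the Petrov and Shi--Winkel diffusions}\label{sec:ident}

\subsection{Ranked masses}

\begin{proof}[Proof of Theorem \ref{thm:ranked}]
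(i) Assume \eqref{eq:polytope}, so that $b_j=-\alpha-\theta x_j$. If $f$ is a polynomial in $m_{(2)},m_{(3)},\ldots$, we may take $F$ to be the same polynomial in the power sums of $z$. Then $\partial^gF=0$, and \eqref{eq:op} reduces to \eqref{eq:petrov}. By continuity, the two generators agree on these functions at all states. These functions form a union of finite-dimensional invariant spaces, and they are dense among the continuous functions of the ranked masses. So the semigroups agree as well. The ranked process is therefore $\EKP(\alpha,\theta)$, and the image of $\pi$ is its stationary law $\PD(\alpha,\theta)$.

Conversely, for any $\bp$, \eqref{eq:coef} gives
\begin{align*}
Lm_{(2)}&=2(2c-\alpha_1-\alpha_2)m_{(1,1)}-2\kappa m_{(2)},\\
Lm_{(3)}&=3(2c-\alpha_1)m_{(2,1)}+3(2c-\alpha_2)m_{(1,2)}-3\kappa m_{(3)}.
\end{align*}
By linear independence, these two functions determine $c,\alpha_1,\alpha_2$ and $\kappa$. They are themselves determined by the ranked process, so \eqref{eq:polytope} is necessary.

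Under \eqref{eq:cone} and \eqref{eq:polytope}, we have $0\le\theta_s+\rho_s\le\theta+\alpha$ and $0\le\theta_s\le\theta_s+\rho_s+\alpha$, so the polytope is compact. At $\theta_s=\rho_s=(\theta+\alpha)/4$, all the inequalities for $\theta_s$ and $\rho_s$ are strict. So the polytope has dimension three.

(ii) Let $\mathsf U_{n-1}$ be the stochastic matrix of the seating rule from $\cC_{n-1}$ to $\cC_n$. Its total weight is $n-1+\theta$. Comparing the rates of the moves that change the composition gives
\[
L_n=n(n-1+\theta)(\mathsf D_n\mathsf U_{n-1}-I),\qquad n\ge2.
\]
Hence $L\Lambda_n=n(n-1+\theta)(\Lambda_{n-1}\mathsf U_{n-1}-\Lambda_n)$. Evaluating at $\sigma$ and dividing by the multinomial coefficient gives \eqref{eq:Lm}. Integrating against $\pi$ gives $\pi\Lambda_n=\pi\Lambda_{n-1}\mathsf U_{n-1}$, which is the second claim.
\end{proof}

\subsection{The self-similar Feller process}

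\begin{proof}[Proof of Theorem \ref{thm:ss}(i)]
We first record three properties of $A$.

Under $\PR_1$, Lamperti's representation $Z_y=\exp(2W_{A_y}+2(\theta-1)A_y)$, with $W$ a Brownian motion, holds up to the first zero $\zeta\le\infty$ of $Z$ \cite[Exercise XI.1.28]{RY}. It shows that $A_y\uparrow\infty$ as $y\uparrow\zeta$. So $A$ is continuous with values in $[0,\infty]$.

By scaling, $(Z_y,A_y)$ under $\PR_m$ has the law of $(mZ_{y/m},A_{y/m})$ under $\PR_1$, for $m>0$.

Under $\PR_0$, scaling shows that the law of $A_y$ does not depend on $y>0$. As $A$ increases strictly while it is finite, $A_y=\infty$ almost surely.

It follows that \eqref{eq:skew} does not depend on $\beta$ when $m=0$. It also follows that the law of $(Z_y,A_y)$ on $[0,\infty)\times[0,\infty]$ is weakly continuous in $m\in[0,\infty)$.

The identity $P_{s+t}=P_sP_t$ holds for all $s,t\in[0,\infty]$. With the Markov property of $Z$ and the additivity of $A$, this shows that $(T_y)$ is a semigroup. Self-similarity follows from scaling.

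The map $(m,\beta)\mapsto m\beta$ is continuous and proper, and it is injective except on $\{0\}\times\I$. Let $f\in C_0(\Is)$. By Theorems \ref{thm:exist} and \ref{thm:dust}(ii), the function
\[
(z,t,\beta)\mapsto\int P_t(\beta,d\beta')f(z\beta')
\]
is continuous on $[0,\infty)\times[0,\infty]\times\I$, and it tends to $0$ uniformly as $z\to\infty$. Hence $T_yf\in C_0(\Is)$, and $T_yf\to f$ pointwise as $y\downarrow0$. This is the Feller property.

For every $m\ge0$ and $\eps>0$, we have $\PR_m(\sup_{s\le y}|Z_s-m|>\eps)=O(y^2)$. If $\eps<m/2$, then $A_y\le2y/m$ outside this event. Together with \eqref{eq:local}, this shows that $T_y(m\beta,\cdot)$ gives mass $O(y^2)$ to the complement of any neighbourhood of $m\beta$. So the paths are continuous, again by \cite[Proposition 4.2.9]{EK86}.

Finally, iterate \eqref{eq:skew}. Given the total mass process $Z$, the normalized states at times $y<y'$ before $\zeta$ are linked by the Markov kernel $P_{2(A_{y'}-A_y)}$. This is the last assertion.
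\end{proof}

\subsection{Two-sided immigration}

We use the following results of Shi and Winkel \cite{SW2}. Let $\alpha\in(0,1)$, $\theta_1,\theta_2\ge0$ and $\theta=\theta_1+\theta_2-\alpha$. Consider the chain on compositions of all sizes in which each customer leaves at rate $1$, and new customers arrive at rates equal to the weights of the seating rule. From the empty composition it jumps to $(1)$ at rate $\max\{\theta,0\}$.

Let $\Gamma^N$ be copies of this chain, viewed as interval partitions, such that $\Gamma^N(0)/N$ converges to a partition $\gamma$ without dust. Then $(\Gamma^N(2Ny)/N,\,y\ge0)$ converges in distribution, in the Skorokhod topology, to the $\mathrm{SSIP}^{(\alpha)}(\theta_1,\theta_2)$-evolution $(\gamma^y)$ started from $\gamma$. This is a path-continuous Hunt process whose total mass is distributed as $Z$. For $\theta_2=\alpha$ it is the self-similar evolution of \cite{FRSW} with parameters $(\alpha,\theta_1)$.

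\begin{proof}[Proof of Theorem \ref{thm:ss}(ii)]
Extend $m_\sigma$ to $\Is$ by $m_\sigma(z\beta)=z^nm_\sigma(\beta)$ for $\sigma\in\cC_n$. We show that both $Y$ and $(\gamma^y)$ satisfy
\begin{equation}\label{eq:ode}
\EV\,m_\sigma(Y_y)=m_\sigma(Y_0)+2\int_0^y\EV\,\cB m_\sigma(Y_s)\,ds,\qquad\sigma\in\cC_n,\ n\ge2.
\end{equation}

For $Y$, apply It\^o's formula to $Z_y^nP_{2A_y}m_\sigma(\beta)$. By \eqref{eq:Lm}, its drift is
\[
2Z_y^{n-1}P_{2A_y}\big[n(n-1+\theta)m_\sigma+Lm_\sigma\big](\beta)=2Z_y^{n-1}P_{2A_y}\cB m_\sigma(\beta).
\]
This remains true after $\zeta$, where $A=\infty$, because $\pi(Lm_\sigma)=0$. The process is continuous at $\zeta$, and $Z$ has finite moments. Taking expectations gives \eqref{eq:ode}.

For $(\gamma^y)$, define $\widehat m_\sigma$ on compositions as in \eqref{eq:mono}, with powers replaced by falling factorials $(u)_s$. Arrivals at rate $u-\alpha$ and departures at rate $u$ send $(u)_s$ to $s(s-1-\alpha)(u)_{s-1}$. For parts $\sigma_j\ge2$, this produces the first sum in \eqref{eq:B}.

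For a part $\sigma_j=1$, fix the tables assigned to the other parts. Each of the $m$ tables available for part $j$ contributes $-\alpha$. New tables in the $m+1$ available gaps contribute $m\alpha+\eta_j$. The total is $\eta_j$. So the generator of the chain acts on $\widehat m_\sigma$ by \eqref{eq:B}.

The number of customers is a critical linear birth-and-death chain with a bounded immigration term. So all moments of $\|\Gamma^N(2Ny)\|/N$ are bounded, uniformly in $N$ and locally uniformly in $y$. Divide Dynkin's formula for $\widehat m_\sigma$ by $N^n$ and let $N\to\infty$. This gives \eqref{eq:ode} for $(\gamma^y)$.

The two total mass processes have the same law, which settles $n=1$. By induction on $n$, \eqref{eq:ode} shows that $\EV m_\sigma(Y_y)=\EV m_\sigma(\gamma^y)$ for all $\sigma$. For each $j\ge0$, the function $\|\cdot\|^jm_\sigma$ is a linear combination of functions $m_\tau$. So the finite measures
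\[
\EV\big[m_\sigma(Y_y);\,\|Y_y\|\in dz\big]\qquad\text{and}\qquad\EV\big[m_\sigma(\gamma^y);\,\|\gamma^y\|\in dz\big]
\]
have the same moments. They are equal, because $Z_y$ has a finite exponential moment. By Lemma \ref{lem:Q}(ii), $Y_y$ and $\gamma^y$ have the same law. As this holds for every initial state without dust, the two Markov processes coincide.
\end{proof}

\end{document}
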